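\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\hat{\mathbb C}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Doubly periodic solutions of symmetry constraints for the real
dispersionless Veselov-Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetry constraints with any number of real or complex eikonals and of their
spectral derivatives are considered. Each of them is equivalent to a first
integral of a geodesic flow. It is proved that every positive, non-degenerate,
doubly periodic solution of such a constraint $u_x=W_{z\bar z}$ is independent
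of $x$. Under explicit non-degeneracy assumptions, the same argument shows that
higher constraints split on a torus, and that a rational first integral of any
degree is a function of a polynomial one.
\end{abstract}

\section{Introduction.}
Reductions to systems of hydrodynamic type are a standard source of solutions
of dispersionless integrable equations (see e.g.~\cite{GT}). Bogdanov and
Konopelchenko derived such reductions from symmetry
constraints~\cite{BK1,BK2}. For the real dispersionless Veselov-Novikov (dVN)
equation, Bogdanov, Konopelchenko and Moro~\cite{BKM} worked out three
constraints, which give systems with two or three components. Chang and
Chen~\cite{CC} extended the first of them to the whole hierarchy and to any
number of real eikonals, and found hodograph solutions for one eikonal. These
results are local. They do not decide whether the reductions have smooth
solutions in the large.

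Here we treat constraints $u_x=W_{z\bar z}$ in which $W$ is any finite real
combination of eikonals and their spectral derivatives. We diagonalize the
reductions, and then solve the doubly periodic problem: every non-degenerate
solution with $u>0$ has $u_x=0$. No smallness, analyticity or hyperbolicity is
assumed, and the number of components is arbitrary.

The proof also applies to first integrals of geodesic flows that are rational
in the momenta. Locally these exist in all degrees~\cite{Kozlov}; see
also~\cite{AS,Krug}. On the torus, the results known to us concern the lowest
degrees~\cite{Ag1,Ag2}. We show that a ratio of coprime forms of any degree can
be an integral only for a Liouville metric, unless it is ramified at the
isotropic directions. In the ramified case it is a function of a polynomial
integral, provided its real critical points are simple.

Several ingredients have predecessors. The local part follows the pattern of
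the logarithmic Lax functions of~\cite{BK1,BK2,Pavlov,CC}. The link between
polynomial integrals and stationary dispersionless equations is discussed
in~\cite{Taimanov}. Bialy and Mironov used critical values of a polynomial
integral as Riemann invariants, and applied the maximum principle to the
complex ones~\cite{BM1,BM2,BM3}. Lemma~\ref{crit} plays that role here. The
disc bundle below is the transport twistor space of~\cite{BP}, and complex
eikonals are studied in~\cite{MT}. Our main tool is the analytic continuation
of the periods of complex eikonals from a caustic to infinite momentum.

Sections~\ref{s2} and~\ref{s3} contain the local theory. The main theorem is
stated in section~\ref{s4}. Periodic complex eikonals are constructed in
section~\ref{s5}, and their periods are described in section~\ref{s6}. The
proof is completed in section~\ref{s7} and applied in section~\ref{s8}.

\section{Symmetry constraints.}\label{s2}
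With $z=x+iy$, the dVN equation and its Hamilton-Jacobi pair are
\begin{gather}
u_t=(uV)_z+(u\bar V)_{\bar z},\qquad V_{\bar z}=-3u_z,\label{dvn}\\
S_zS_{\bar z}=u,\qquad S_t=S_z^3+S_{\bar z}^3+VS_z+\bar VS_{\bar z}.\label{hj}
\end{gather}
Throughout, $u>0$ and the given data are $C^\infty$. A solution of
$S_zS_{\bar z}=u$ is called an {\em eikonal}. Since $-S$ solves~(\ref{hj})
together with $S$, the function $S_{z\bar z}$ is a symmetry
of~(\ref{dvn})~\cite{BKM}.

Take families $S_1(\lambda),\dots,S_l(\lambda)$ of solutions with a real
parameter $\lambda$, and put
\[
W=\sum_{i=1}^l\sum_{n=0}^{n_i}c_{in}\,\partial_\lambda^nS_i,\qquad
c_{in_i}\ne0,\qquad N=\sum_i(n_i+1).
\]
Everything is evaluated at $\lambda=0$, so only $\lambda$-jets are needed. The
list of the $S_i$ with their constants $c_{in}$ is assumed invariant under
complex conjugation, so $W$ is real. We consider the constraint
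\begin{equation}\label{con}
u_x=W_{z\bar z}.
\end{equation}
Cases I, II and III of~\cite{BKM} are $W=S$ with $S$ real, $W=(S+\bar S)/2$,
and $W=\partial_\lambda S$ with $S$ real. Put $a_i=S_{iz}$. A solution is
{\em non-degenerate} if at every point the $2l$ numbers $\pm a_i$ are distinct,
and $\partial_\lambda a_i\neq0$ whenever $n_i\ge1$.

On the complex energy level $pq=u$ of the metric $4u|dz|^2$ we use the
coordinates
\[
p=\sqrt u/\mu,\qquad q=\sqrt u\,\mu,\qquad \mu=e^{i\theta},\qquad
\theta=\alpha+i\beta .
\]
Real momenta correspond to $|\mu|=1$. With $\varphi=\frac12\log u$, the
geodesic flow is generated, up to a time change, by
\begin{align*}
X&=q\partial_z+p\partial_{\bar z}+u_z\partial_p\\
&=\sqrt u\,\bigl[\cos\theta\,\partial_x+\sin\theta\,\partial_y
+(\varphi_y\cos\theta-\varphi_x\sin\theta)\partial_\theta\bigr].
\end{align*}
The two lines use the coordinates $(z,p)$ and $(z,\theta)$ respectively. Note
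that $Xp=u_z$ and $Xq=u_{\bar z}$.

Let $\Omega$ be an odd polynomial in $p,q$ with variable coefficients, real for
$q=\bar p$, such that $\delta u:=X\Omega$ does not depend on $p$. This
describes the flows of the dVN hierarchy. For instance, $\Omega=p+q$ gives
$u_x$, and $\Omega=p^3+q^3+Vp+\bar Vq$ gives $u_t$. The general constraint is
\begin{equation}\label{gen}
\delta u=W_{z\bar z}.
\end{equation}

\begin{theorem}\label{t1}
The constraint~(\ref{gen}) holds if and only if $XF=0$, where
\begin{equation}\label{F}
F=\Omega+\frac12\sum_{i,n}c_{in}\,\partial_\lambda^n\log\frac{p-a_i}{p+a_i}.
\end{equation}
The form $dF$ is single-valued, odd in $\mu$, and real on $|\mu|=1$.
\end{theorem}

\begin{proof}
Let $a=S_z$ and $b=S_{\bar z}$. From $u_z=a_zb+aS_{z\bar z}$ and
$b-q=b(p-a)/p$ one gets
\[
X\log(p\mp a)=a_zb/p\mp S_{z\bar z}.
\]
Hence $XF=\delta u-W_{z\bar z}$. For $q=\bar p$ the conjugate of
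$(p-a)/(p+a)$ is $-(p-a')/(p+a')$, where $a'=u/\bar a=(\bar S)_z$. This gives
the reality of $dF$. The other two properties are clear from~(\ref{F}).
\end{proof}

\section{Hydrodynamic type reductions.}\label{s3}
Under~(\ref{con}) the function $V=3u-3W_z$ solves $V_{\bar z}=-3u_z$. This is
the choice made in~\cite{BKM}, and we keep it. The fields of the reduction are
$u$ and the $\partial_\lambda^na_i$, which amount to $N+1$ real functions. For
a non-degenerate solution the form $F_\mu d\mu$ has poles of total order
$2N+4$. So it has $N+1$ pairs of zeros $\pm e^{i\theta_j}$.

\begin{theorem}\label{t2}
Where these zeros are simple, the critical values $r_j=F|_{\theta=\theta_j}$
are independent functions of the $N+1$ fields, and
\begin{align*}
&\cos\theta_j\,r_{jx}+\sin\theta_j\,r_{jy}=0,\\
&r_{jt}=\left(12u\cos^2\theta_j-\tfrac32W_x\right)r_{jx}+\tfrac32W_y\,r_{jy}.
\end{align*}
\end{theorem}

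\begin{proof}
The first equation is $XF=0$ at a critical point. For the second, take
$\Omega=p^3+q^3+Vp+\bar Vq$ and
$Y=\partial_t-\Omega_p\partial_z-\Omega_q\partial_{\bar z}+\Omega_z\partial_p$.
Equations~(\ref{dvn}) and~(\ref{hj}) give $Y(p+q)=V_xp+\bar V_xq$ and
\[
Y\log(p-a)=V_z+3u_{\bar z}b/p+3(p+a)a_z-3(q+b)bS_{z\bar z}/p.
\]
The part of the last expression that is odd in $S$ equals
$3(pS_{zz}+qS_{\bar z\bar z})$. Since $V_x=-3W_{zz}$, we obtain $YF=0$. At a
critical point this reads $r_t=(3p^2+V)r_z+(3q^2+\bar V)r_{\bar z}$. Together
with $qr_z+pr_{\bar z}=0$, it gives the second equation.

Let a dot denote a variation of the fields at fixed $\mu$, and suppose that all
$\dot r_j$ vanish. Then $\dot F/F_\mu$ has no finite poles and is $O(\mu)$ at
$0$ and at $\infty$, so it equals $c\mu$. The expansions at these two points
give $c=-\dot u/2u$ and $c=\dot u/2u$. Thus $\dot u=0$ and $\dot F=0$. The
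polar coefficients of $\dot F$ at $p=a_i$, of orders $n_i+1,\dots,1$, now show
successively that the variations of $a_i,\dots,\partial^{n_i}_\lambda a_i$
vanish.
\end{proof}

\section{Doubly periodic solutions.}\label{s4}
From now on $t$ is fixed, and $u$ is defined on a torus $T=\C/\Gamma$. A
solution of~(\ref{gen}) is {\em periodic} if $u$, the coefficients of $\Omega$
and the gradients of all $\partial^n_\lambda S_i$ are $\Gamma$-periodic. Put
$D=\{|\mu|<1\}$ and $M=T\times\partial D$. We allow $F$ to be any of the
following.
\begin{itemize}
\item[(A)] The integral~(\ref{F}) of a non-degenerate periodic solution
of~(\ref{gen}).
\item[(B)] The integral~(\ref{F}) of any periodic solution in Case II.
\item[(C)] A {\em rational integral}: a smooth map $F:T\times\hC\to\hC$ with
$XF=0$, which is rational and non-constant in $\mu$, even or odd in $\mu$, and
real on $M$.
\end{itemize}
An integral $P/Q$ is of kind (C) if $P$ and $Q$ are real forms of equal
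positive degree in the momenta, with nowhere vanishing resultant.

\begin{lemma}\label{reg}
(a) Near $\mu=0$ one has
\begin{equation}\label{ord}
F=F_0+A\zeta^{\pm m},\qquad \zeta=p^{-1}\bigl(1+O(p^{-2})\bigr),
\end{equation}
with constants $F_0$, $A\ne0$ and $m\ge1$. In the case of a pole we take
$F_0=0$.

(b) Let $\Pi\subset T\times\bar D$ consist of $T\times\{0\}$ and the
singularities of $F$. Then $\Pi$ is a finite disjoint union of compact sets,
each of the form $\{f=0\}$. Here $f$ is smooth and single-valued near the set,
holomorphic and non-constant in $\mu$, and real on $M$. Moreover $dF=h(f)df$
with $h$ meromorphic.
\end{lemma}

\begin{proof}
(a) We use the classical argument for the leading coefficient
(cf.~\cite{Kol,Ag2}). In case (C), $XF=0$ shows that $F(\cdot,0):T\to\hC$ is
holomorphic. It is homotopic to $F(\cdot,1)$, whose image lies in a circle, so
it is constant. In all cases, expand $F-F_0$ (or $1/F$, if a rational integral
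has a pole) in powers of $p$. The first coefficient that is not identically
zero is holomorphic on $T$, hence a non-zero constant. Parity gives the error
term.

(b) Near $\mu=0$ take $f=\zeta$. At the other singularities take $f=1/F$ in
case (C). In case (B) take $f=e^{\pm4F}$. The zeros $a,a'$ of $e^{4F}$ have the
same argument, so they never meet its poles $-a,-a'$.

In case (A), each singular graph $p=a_i$ in $T\times\bar D$ lies either in $M$
or in $T\times D$. We claim that $a_i$, $a_i\pm a_j$ for $j\neq i$, and
$\partial_\lambda a_i$ for $n_i\geq 1$, have single-valued logarithms.

A nowhere vanishing closed real 1-form on $T$ has zero winding numbers. Indeed,
a nearby form with rational periods defines a fibration over a circle. A fibre
component and a simple closed transversal are essential curves in independent
classes, and both have turning number zero. Apply this to $d\re\phi$. It
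follows that a nowhere vanishing $\phi_z$ has a logarithm whenever $d\phi$ is
periodic and either $\phi$ is real or $|\phi_{\bar z}|<|\phi_z|$. This covers
$\phi=S_i$, $\phi=\partial_\lambda S_i$, and $\phi=S_i\pm S_j$ when
$|a_j|^2\ge u$. If $|a_j|^2<u$, then $a_i\pm a_j$ is homotopic to $a_i$. The
claim follows.

Thus $F-c\log(p-a_i)$, with $c=c_{i0}/2$, is single-valued near the graph. If
$n_i=0$, take $f=e^{F/c}$. Otherwise solve $F=f^{-n_i}+c\log f$ for
$f=(p-a_i)e^g$ by the implicit function theorem, starting from a logarithm of
the leading polar coefficient. For a graph in $M$, use $\theta-\theta_i$ in
place of $p-a_i$. A choice of the additive constant in $F$ and of the sign
before $f^{-n_i}$ then makes $f$ real. The graphs $p=-a_i$ are treated in the
same way.
\end{proof}

We call $m$ the {\em order} of $F$. The constraint~(\ref{con}) has $m=1$ for
every $N$.

\begin{theorem}\label{main}
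Let $F$ be of kind (A), (B) or (C), and let $u$ be non-constant. Suppose that
either
\begin{itemize}
\item[(i)] $m\le2$, or
\item[(ii)] for every $z$, the critical points of $F(z,\cdot)$ on $|\mu|=1$ are
simple. In case (C), $F$ is regarded here as a map to $\hC$.
\end{itemize}
Then the geodesic flow has an integral $H$ that is a homogeneous polynomial in
the momenta and is independent of the energy. Its degree divides $m$, and
$dF\wedge dH=0$ on $pq=u$. If $F$ comes from a constraint~(\ref{gen}), then the
constraint splits:
\[
\delta u=0,\qquad W_{z\bar z}=0 .
\]
In particular, every non-degenerate periodic solution of~(\ref{con}) has
$u_x=0$.
\end{theorem}

Assumptions (i) and (ii) are not used until section~\ref{s7}.

\section{Complex eikonals.}\label{s5}
A {\em local integral} means a branch of $F$ plus a constant away from $\Pi$,
and the function $f$ of Lemma~\ref{reg} near $\Pi$. A path or a graph is
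{\em level} if the local integrals are locally constant along it.

Level paths in $T\times\bar D$ are equicontinuous: the oscillation of $\mu$
tends to zero with that of $z$. Otherwise a limit of subpaths would be a
non-trivial continuum in one fibre on which a local integral is constant.

We use cut-offs $0\le\chi\le1$ that vanish near $\Pi$, depend only on $|f|$ in
a small neighbourhood of $\Pi$, and equal $1$ elsewhere. The form
$\Theta=\frac i2\chi\,dF\wedge d\bar F$ is closed, and it pulls back to zero on
$M$. Put $G=F_\theta$.

\begin{lemma}\label{crit}
(a) At a point of $(T\times D)\setminus\Pi$, $G=0$ implies $dF=0$.

(b) At a point of $M\setminus\Pi$, $G=0$ and $dF\ne0$ imply $G_\theta\ne0$.

(c) Near any point of $T\times D$, a local integral has the form
$\mathrm{const}+\tau^n$, where $\tau$ is smooth, holomorphic in $\mu$, and
$\tau_\mu\ne0$.
\end{lemma}

\begin{proof}
Introduce the forms
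\begin{gather*}
\xi=\cos\theta\,dx+\sin\theta\,dy,\qquad \nu=-\sin\theta\,dx+\cos\theta\,dy,\\
\vartheta=d\theta-\varphi_ydx+\varphi_xdy.
\end{gather*}
The equation $XF=0$ and its $\theta$-derivative say that, for some function
$E$,
\begin{equation}\label{dF}
dF=E\nu+G\vartheta,\qquad dG=-E\xi+E_\theta\nu+G_\theta\vartheta .
\end{equation}

(a) Put $P=EG_\theta-GE_\theta$ and $Q=EG$. Then
$dF\wedge dG=E^2dx\wedge dy+(P\nu+Q\xi)\wedge\vartheta$. Hence
\begin{gather*}
\Theta\wedge\tfrac i2dG\wedge d\bar G=\chi J\,dx\,dy\,d\alpha\,d\beta,\\
2J=(|P|^2+|Q|^2)\sinh2\beta+2\im(P\bar Q)\cosh2\beta .
\end{gather*}
Minimizing over $P$ gives $2J\ge-|Q|^2/\sinh2\beta$. Also $J=O(\beta)$, because
$P$ and $Q$ are real at $\beta=0$. So on the support of $\chi$
\begin{equation}\label{J}
J\ge-C\min(\beta,|G|^2/\beta).
\end{equation}

Let $\psi\ge0$ be a smooth function supported in the unit disc, with
$\psi(0)>0$. Every smooth 2-form on the $G$-plane is exact, so Stokes' theorem
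gives
\begin{equation}\label{St}
\int_{T\times D}\epsilon^{-2}\psi(G/\epsilon)\,\chi J\,dx\,dy\,d\alpha\,d\beta=0.
\end{equation}
By Weierstrass preparation and compactness, for fixed $z$ and $\beta$ the set
of $\alpha$ with $|G|<\epsilon$ and $\chi\neq0$ has measure at most
$C\epsilon^{1/d}$. Here $C$ and $d$ are uniform. By~(\ref{J}), the negative
part of the integrand in~(\ref{St}) contributes at most
\[
C\epsilon^{1/d}\int_0^C\min(\beta\epsilon^{-2},\beta^{-1})\,d\beta
=O(\epsilon^{1/d}|\log\epsilon|).
\]
So the positive part also tends to zero with $\epsilon$.

Suppose now that $G=0$ and $E\ne0$ at a point with $\beta>0$. Among the nearby
zeros of $G$, choose one of least multiplicity $n$ in $\theta$. Near it, $G$ is
a unit times $(\theta-\theta_0(z))^n$ with $\theta_0$ smooth. Since $dG\ne0$
by~(\ref{dF}), we have $n=1$. So $J>0$ at this zero, and $(F,G)$ are local
coordinates. Take $\chi=1$ there. The contribution of a neighbourhood
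to~(\ref{St}) then has a positive limit, a contradiction.

(b) Suppose $G\sim c(\theta-\theta_0)^n$ with $n\ge2$ in the given fibre. Move
$z$ by a small real distance $\epsilon$ in the direction $\theta_0$.
By~(\ref{dF}) and Rouch\'e's theorem, the zeros of $G$ become
$\theta_0+(E\epsilon/c)^{1/n}(1+o(1))$. For a suitable sign of $\epsilon$, one
of them has $\beta>0$. Since $E\neq0$ there, this contradicts (a).

(c) Let $f$ be a local integral. By (a), at the nearby zeros of $f_\mu$ either
$df=0$ or $f=0$. Sard's theorem, applied to $\re f$ and $\im f$, shows that the
values of $f$ at these zeros lie in a totally disconnected set. They depend
continuously on $z$, so they all equal the value $f_0$ at the given point. If
$f-f_0$ has $n$ zeros in a small disc, then all $n-1$ zeros of $f_\mu$ are
among them. Hence they form a single zero of order $n$, and $f-f_0$ has the
required $n$-th root.
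\end{proof}

By (c), $T\times D$ is foliated by level surfaces transversal to the fibres.
Transport along the leaves is holomorphic. The equation $X\tau=0$ says that
$p\,dz+q\,d\bar z$ is closed on each leaf. So the leaves are local eikonals,
with $dS=2\sqrt u\,\xi$.

Let $S$ be a $C^1$ eikonal with periodic gradient, and let
$\langle\cdot\rangle$ be the mean over $T$. For $\gamma\in\C=\mathbb R^2$ put
\[
I_\gamma=\gamma\langle S_z\rangle+\bar\gamma\langle S_{\bar z}\rangle,\qquad
\eta=\langle\nabla\im S\rangle .
\]
Then $\im I_\gamma=\eta\cdot\gamma$. For $\gamma\in\Gamma$, $I_\gamma$ is a
period of $dS$.

\begin{lemma}\label{energy}
Let $S,S'$ be two such eikonals with $|\mu|,|\mu'|\le1$. Suppose that
$\eta=\eta'$, or that $I_\gamma=I'_\gamma$ for some $\gamma\ne0$. Then at each
point either $\mu=\mu'$ or $|\mu|=|\mu'|=1$. In particular $\eta=\eta'$.
\end{lemma}

\begin{proof}
Since $q-q'=-\mu\mu'(p-p')$, the Jacobian of $S-S':\C\to\C$ is
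\begin{equation}\label{jac}
|p-p'|^2\bigl(1-|\mu\mu'|^2\bigr)\ge0.
\end{equation}
Its integral over $T$ is the oriented area spanned by two basic periods of
$S-S'$. Under either hypothesis this area is zero.
\end{proof}

\begin{lemma}\label{leaves}
The leaves that are graphs of maps $T\to D$ meet every fibre in an open dense
set.
\end{lemma}

\begin{proof}
The branches of $\im F$ take countably many values on $M\setminus\Pi$. At
almost every point of a fibre, they take none of these values. Continue the
leaf through such a point along any path in $\C$. By equicontinuity the
continuation could fail only by reaching $M$, which is impossible. So almost
every leaf is a graph over $\C$.

The form $\Theta$ defines a finite measure on the set of these graphs. It does
not depend on the fibre used, so it is invariant under translations by
$\Gamma$. Fix $\gamma\in\Gamma$. On the support of the measure, the functions
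$S(z+\gamma)-S(z)$ and their gradients are uniformly bounded. By Green's
formula, the integral of the Jacobian~(\ref{jac}) of such a function over
$n\times n$ period cells is $O(n)$. Now integrate over the leaves. By
invariance, the result is $n^2$ times the result for one cell, so it is zero.
Hence $\mu(z+\gamma)=\mu(z)$ for almost every leaf on which $\chi>0$. Letting
$\chi\to1$ gives density.

The holonomy of a periodic leaf is holomorphic and equals the identity almost
everywhere. So it is trivial, which gives openness.
\end{proof}

Let $\Sigma$ be the set of these periodic leaves, and let $o\in\Sigma$ be the
leaf $\mu=0$. Evaluation at any $z$ identifies $\Sigma$ with an open subset of
$D$. The complex structure and the meromorphic form $dF$ obtained on $\Sigma$
do not depend on $z$. Each $I_\gamma$ with $\gamma\neq0$ is meromorphic on
$\Sigma$, and univalent by Lemma~\ref{energy}. Near $o$,
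\begin{equation}\label{Io}
I_\gamma=\gamma/\zeta+O(\zeta).
\end{equation}

Let $\cG$ be the closure of $\Sigma$ in $C(T,\bar D)$, and let
$\cB=\cG\setminus\Sigma$. Both are compact and invariant under $\mu\to-\mu$,
which we write as $s\to-s$. The elements of $\cG\setminus\{o\}$ are level
graphs of $C^1$ eikonals, and $\cB$ consists of those that touch $M$. Every
point of $T\times\bar D$ lies on some element of $\cG$.

\section{Periods and caustics.}\label{s6}
Fix a point $(z_0,\mu_0)\in T\times\bar D$ with $\mu_0\ne0$, and a local
integral $f$ vanishing there. For any $s\in\cG$ through this point, $f$ extends
to a neighbourhood of the graph of $s$. The extension vanishes on the graph and
is real on $M$. The curves $\im f(z_0,\cdot)=0$ cut a neighbourhood of $\mu_0$
in $D$ into finitely many {\em sectors}. Each sector is mapped conformally by
$v=f$ onto a small half-disc.

\begin{lemma}\label{sect}
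(a) Each sector defines a family $s(v)\in\Sigma$, which extends continuously to
the closed half-disc with values in $\cG$. These families contain every element
of $\cG$ whose value at $z_0$ is near $\mu_0$.

(b) The periods of $s(v)$ are absolutely continuous on the real diameter.

(c) For almost every real $v$ the following holds. The boundary of the set
$U=\{z:|\mu_{s(v)}(z)|<1\}$ consists of finitely many smooth closed curves,
called {\em caustics}. The class $k\in\Gamma$ of a caustic satisfies $k\ne0$
and $\eta\cdot k=0$.
\end{lemma}

\begin{proof}
(a) By compactness, an element through a point near $(z_0,\mu_0)$ is uniformly
close to an element through $(z_0,\mu_0)$. If $f$ is non-real on it, it cannot
touch $M$, so it lies in $\Sigma$.

The zeros of a local integral in a fibre are isolated. Hence evaluation at any
$z$ is locally constant on the set of elements through one given point. That
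set is therefore totally disconnected. The cluster set of $s(v)$ at a real
value of $v$ is a connected subset of it, so it is a single element. The last
statement of (a) follows from the density of $\Sigma$ in $\cG$.

(b) Locally $f_\mu$ is a unit times $\prod_{j<d}(\mu-c_j(z))$, with uniform
bounds. Integrate $f_\mu$ from $\mu$ to the nearest root $c_j$. This gives
$|f(z,\mu)-f(z,c_j)|\le C|f_\mu|^{d/(d-1)}$. Therefore
\[
|\partial_v\mu_{s(v)}(z)|\le C+C\sum_j|v-f(z,c_j(z))|^{-1+1/d}.
\]
The right side is integrable in $v$, uniformly in $z$. Averaging over $T$
proves (b).

(c) By Sard's theorem, for almost every $v$ the graph of $s(v)$ avoids $\Pi$
and the zeros of $df$. Consider a point of the graph in $M$. If $f_\theta\ne0$
there, the graph stays in $M$ nearby. Otherwise Lemma~\ref{crit}(b) gives
$f=r(z)\pm\tau^2$, where $r$ is real, $\tau$ is a fibre coordinate real on $M$,
and $dr\ne0$. The graph then lies in $M$ on exactly one side of the smooth
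curve $r=v$. By~(\ref{dF}), $dr$ is proportional to $\nu$, so the curve is
tangent to the direction $\theta$. With this orientation,
$I_k=\oint2\sqrt u\,|dz|$ is real and positive.
\end{proof}

The values $v$ in (c) will be called {\em good}. Suppose that $v$ is good and
that $s(v)$ shares a point of $T\times D$ with another element $s'\in\cG$. Both
follow the same leaf, so they agree on the closure of a component of $U$. Thus
either $s'=s(v)$, or they share a caustic of some class $k$. In the second
case, by Lemma~\ref{energy},
\begin{equation}\label{share}
I_k(s')=I_k(s(v)),\qquad \eta(s')=\eta(s(v)).
\end{equation}

\begin{lemma}\label{star}
For each $z$, the vector $\eta(s)$ depends only on $\mu_s(z)$. It defines a
continuous map $\eta_z$ of $\bar D$ onto $\hC$, which is an open embedding on
$D$.

The set $K=\eta(\cB)$ contains $0$ and is a union of segments issuing from $0$.
Only finitely many of them leave any given neighbourhood of $0$. The map
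$\eta:\Sigma\to\hC\setminus K$ is a homeomorphism, so $\Sigma$ is conformally a
disc.
\end{lemma}

\begin{proof}
By~(\ref{share}) and continuity, the families of two adjacent sectors have the
same $\eta$ along their common edge, including the vertex. So $\eta_z$ is well
defined, with $\eta_z(0)=\infty$. It is continuous because $\cG$ is compact. By
Lemma~\ref{energy} it is injective on $D$, and $\eta_z(D)$ is disjoint from
$K_z=\eta_z(\partial D)$. By invariance of domain, $\eta_z(D)$ is a component
of $\hC\setminus K_z$.

Consider an arc of $\partial D$ on which $\eta_z\ne0$. By Lemma~\ref{sect},
$\arg\eta_z$ is locally absolutely continuous in $v$, and almost everywhere it
takes values in a countable set. Hence it is constant. Since
$\eta_z(-\mu)=-\eta_z(\mu)$, the map $\eta_z$ must vanish somewhere on
$\partial D$. So $K_z$ is a union of segments from $0$. Its complement is
connected, and $\eta_z$ is onto.

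Now $K=\bigcup_zK_z$. By compactness, $\cB$ is covered by finitely many of the
diameters of Lemma~\ref{sect}, so $K$ has finite length. This gives the
finiteness statement. Lemma~\ref{energy} and surjectivity give
$\eta(\Sigma)=\hC\setminus K$. This domain is simply connected, and $\Sigma$
embeds in $D$.
\end{proof}

A unit vector $\gamma$ is {\em resonant} if it is orthogonal to a non-zero
vector of $K$.

\begin{lemma}\label{ray}
Let $\ell$ be an open half-line from $0$ that meets $K$, and let
$\gamma\perp\ell$ be a unit vector.

(a) Near $\ell$, the period $I_\gamma$ depends only on $\eta$, and it is a
holomorphic coordinate in each chart $\eta_z|_D$. For a suitable sign of
$\gamma$ it maps $\ell$ onto $(a,\infty)$ and $\ell\cap K$ onto $(a,b]$, for
some real $a<b$.

(b) The form $dF$ is real along the whole of $\ell$, and $A\gamma^{\pm m}$ is
real.

(c) Define a germ $\sigma_\gamma$ at $o$ by
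$I_\gamma\circ\sigma_\gamma=\bar I_\gamma$. Then
\[
(F-F_0)\circ\sigma_\gamma=\overline{F-F_0},\qquad
\zeta\circ\sigma_\gamma=\gamma^2\bar\zeta .
\]
\end{lemma}

\begin{proof}
(a) An element with $\eta\ne0$ has a point in $T\times D$. So the charts
$\eta_z|_D$ cover $\ell$. Near a point of $\ell$, the set $K$ is contained in
$\ell$. The classes $k$ in~(\ref{share}) are therefore parallel to $\gamma$,
and $I_\gamma$ agrees along the edges of adjacent sectors. It is continuous,
and holomorphic off the edges, hence holomorphic. It is injective by
Lemma~\ref{energy}. The rest follows from $\im I_\gamma=\eta\cdot\gamma$
and~(\ref{Io}).

(b) The function $dF/dI_\gamma$ is meromorphic near $(a,\infty)$. By
Lemma~\ref{sect}(a), the local integral vanishing at a point of $\ell\cap K$ is
real at all nearby points of $K$. So $dF/dI_\gamma$ is real on a subinterval of
$(a,b)$. By analytic continuation it is real on $(a,\infty)$. Now
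use~(\ref{ord}) and~(\ref{Io}).

(c) By (b), the Laurent series of $F-F_0$ in $I_\gamma$ at infinity has real
coefficients, except possibly for the constant term. That term vanishes if $F$
has no pole at $o$, or if $F$ is odd. In the remaining case $F$ is a rational
integral. It is real on $\ell\cap K$, hence on $\ell$. This proves the first
identity. The second follows from it by~(\ref{ord}) and~(\ref{Io}).
\end{proof}

In particular, the angles between resonant directions are multiples of
$\pi/m$.

\section{Proof of the main theorem.}\label{s7}
\subsection{Construction of the polynomial integral}
Suppose first that $K=\{0\}$. Then $\Sigma$ fills each fibre $D$. The function
$I_\gamma-\gamma p-\bar\gamma q$ is holomorphic in $D$ and vanishes at $\mu=0$.
Its imaginary part tends to zero on $\partial D$, so the function is zero.
Hence $0=X(\gamma p+\bar\gamma q)=\gamma u_z+\bar\gamma u_{\bar z}$ for all
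$\gamma$, and $u$ is constant. So under the assumptions of Theorem~\ref{main}
resonant directions exist.

The next two subsections prove that
\begin{equation}\label{sym}
I_\gamma(\Sigma)\ \text{is symmetric about the real axis for every resonant }
\gamma.
\end{equation}
We first deduce the theorem from~(\ref{sym}).

Let $\varrho$ map $\Sigma$ conformally onto the unit disc, with $\varrho(o)=0$.
By~(\ref{sym}), each $\sigma_\gamma$ extends to $\Sigma$, so it is a reflection
in a diameter. These reflections generate a dihedral group of order $2n$, where
$n$ divides $m$. After a rotation of $\varrho$, the function
\[
H=\varrho^n+\varrho^{-n}
\]
satisfies $H\circ\sigma_\gamma=\bar H$ for all resonant $\gamma$. Also
$\im H\to0$ at the boundary of $\Sigma$.

Regard $H$ as a function on the dense subset $\Sigma$ of a fibre $D$. Near a
point of $D\setminus\Sigma$ use the coordinate $w=I_\gamma$ of
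Lemma~\ref{ray}. There $H$ is defined off the real axis,
$H(\bar w)=\overline{H(w)}$, and $\im H\to0$ on the axis. By Schwarz
reflection, $H$ extends holomorphically across the axis.

So $H$ is meromorphic in $D$, has a single pole of order $n$ at $\mu=0$, and
has real boundary values. It is therefore a real trigonometric polynomial of
degree $n$ in $\theta$. Near $\mu=0$ it is a fixed function of $\zeta$. Hence
its coefficients are smooth, $XH=0$, and $dF\wedge dH=0$. The involution
$s\to-s$ acts as $\varrho\to-\varrho$, so $H$ has parity $(-1)^n$. Thus $H$ is
the restriction to $pq=u$ of a homogeneous integral of degree $n$. It is
non-constant there, so it is independent of the energy.

Finally, let $F$ come from~(\ref{gen}). If $\Omega=0$ there is nothing more to
prove. Otherwise $F$ has a pole at $o$. By Lemma~\ref{ray}(c), near $o$ it is a
Laurent series in $H$ with real coefficients. So $F=R(H)+O(1/p)$ for a real
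polynomial $R$. But also $F=\Omega+O(1/p)$. The real trigonometric polynomial
$\Omega-R(H)$ vanishes at $\mu=0$, so it is zero. Hence
$\delta u=X\Omega=0$, and the constraint splits.

It remains to prove~(\ref{sym}). Fix a resonant $\gamma$, and put $w=I_\gamma$,
$\sigma=\sigma_\gamma$ and $\cO=w(\Sigma)$. By Lemma~\ref{energy}, $\cO$ is the
component of $\hC\setminus w(\cB)$ that contains $\infty$.

\subsection{Case $m\le2$}
It suffices to show that $w(\cB)$ is symmetric. If $m=1$, then $K$ is
orthogonal to $\gamma$, and $w(\cB)$ is real.

Let $m=2$. An element of $\cB$ with non-real $w$ has its $\eta$ on a half-line
$\ell\perp i\gamma$. Reflection in the coordinate $I_{i\gamma}$ extends
$\sigma_{i\gamma}$ to a neighbourhood of $\ell$, and exchanges the two sides of
$\ell$. By Lemma~\ref{ray}(c), $\sigma=-\sigma_{i\gamma}$ near $o$. So the
identity
\[
w(-\sigma_{i\gamma}s)=\overline{w(s)}
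\]
holds near $o$, and by continuation along both sides of $\ell$. Let $s$ tend to
an element of $\cB$ over $\ell$. Since $K=-K$, the limit points of
$-\sigma_{i\gamma}s$ lie in $\cB$. Thus $w(\cB)$ is symmetric.

\subsection{Case $m\ge3$}
Now (ii) holds, and $F$ is of kind (A) or (C). In case (A) the singular graphs
either lie in $\Sigma$ or have $\eta=0$. So $F$ is then regular over
$K\setminus\{0\}$.

\medskip
{\em Step 1. A local integral $f$ is a coordinate at each point of
$K\setminus\{0\}$.}
Take $s\in\cB$ over this point. The set $U=\{|\mu_s|<1\}$ is neither empty nor
all of $T$. At a boundary point of $U$ we have $f_\theta=0$, since otherwise
the graph would stay in $M$ nearby. By (ii) this zero is simple, so all nearby
zeros of $f_\theta$ are real. Hence $f_\mu\ne0$ on the graph over the nearby
points $z\in U$. This proves the claim in the chart $\eta_z|_D$, and by
Lemma~\ref{ray}(a) in every chart.

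\medskip
{\em Step 2. An asymmetry propagates to the end of a segment.}
Let $\cO^*$ be the mirror image of $\cO$, and suppose $\cO^*\ne\cO$. Let
$\cO_0$ be the component of $\cO\cap\cO^*$ containing $\infty$, and put
$\Sigma_0=w^{-1}(\cO_0)$. The map $\sigma$ extends to $\Sigma_0$, where
$\sigma^*dF=d\bar F$. In case (C) even $F\circ\sigma=\bar F$.

Since $\cO^*$ is connected and differs from $\cO_0$, there is a point
$w_0\in\partial\cO_0\cap\cO^*$. It is not in $\cO$, so it is not real. Thus
$w_0=w(s_0)$, where $s_0\in\cB$ is a limit of points of $\Sigma_0$. The vector
$\eta(s_0)$ lies on a half-line $\ell$ whose normal $\gamma'$ is not parallel
to $\gamma$.

Use the coordinate $I_{\gamma'}$ along $\ell$, with $\ell\cap K=(a,b]$. Let
$s^\pm(c)$ be the limits of $\Sigma$ at $c\pm i0$. They exist and are
continuous by Lemma~\ref{sect}(a) and Step 1. They coincide for $c\ge b$. We
may assume $s_0=s^+(c_0)$.

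Let $L\subset[c_0,b]$ be the maximal interval starting at $c_0$ on which
$w(s^+(c))\in\cO^*$. It is relatively open, and a one-sided neighbourhood of it
lies in $\Sigma_0$. For $c\in L$ define $s^*(c)\in\Sigma$ by
$w(s^*(c))=\overline{w(s^+(c))}$. Along the curve $s^*$, the function $F$ is
real in case (C). In case (A) it is finite and has constant imaginary part.

Suppose that $L=[c_0,c_1)$. As $c\to c_1$, all limit points of $s^*(c)$ lie in
$\cB$ and have the same $w$. So they have the same $\eta=\eta^*$, and
$\eta^*\cdot\gamma\ne0$. The local integral vanishing at $\eta^*$ is real on
$s^*(c)$. By Step 1 and Lemma~\ref{ray}(b), $\eta(s^*(c))$ then lies on the
half-line through $\eta^*$ for $c$ near $c_1$. It is not in $K$, so it lies
beyond $\eta^*$. This contradicts
\[
|\eta(s^*(c))\cdot\gamma|=|\eta(s^+(c))\cdot\gamma|
<|\eta(s^+(c_1))\cdot\gamma|=|\eta^*\cdot\gamma| .
\]
Hence $b\in L$.

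Let $s_1=s^\pm(b)$, and let $v=f$ be the local integral vanishing on $s_1$.
Choose its sign so that $v>0$ beyond the end of the segment. A small $v$-disc,
slit along the negative axis, lies in $\Sigma_0$. By means of $\sigma$, the
function $v$ extends holomorphically in $w$ to a full neighbourhood of
$w(s_1)$.

\medskip
{\em Step 3. Such an extension contradicts smoothness.}
Let $Z=\{z:|\mu_{s_1}(z)|=1\}$. For small $v>0$ the graph of $s(v)$ does not
meet $M$. Together with (ii), this shows that near the graph of $s_1$ over $Z$
\begin{equation}\label{fold}
f=r(z)-\tau^2,\qquad r\le0,\qquad Z=\{r=0\}.
\end{equation}
Here $r$ is smooth, $\tau$ is real on $M$, and $\tau_\theta>0$ on $M$. On the
rest of the graph $f_\mu\ne0$, by Step 1.

It follows that $|w-w(s_1)|\le C|v|^{1/2}$. So the holomorphic function $v(w)$
vanishes to order at most two, and $w$ is holomorphic in $\sqrt v$. Let $S^\pm$
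be the eikonals at $v=-\epsilon\pm i0$. They have the same $I_{\gamma'}$.
Therefore every period of $dS^--dS^+$ is $\sqrt\epsilon$ times a function
holomorphic at $\epsilon=0$. Let $S_*$ be the eikonal of $s_1$. The integral
\[
j(\epsilon)=\int_Td\re S_*\wedge(dS^--dS^+)
\]
is a linear combination of these periods, so it has the same form.

By~(\ref{fold}) and $|\mu|\le1$, the two graphs have
$\tau=\mp\sqrt{r+\epsilon}$ where $r>-\epsilon$, and they coincide elsewhere.
Since $dS=2\sqrt u\,\xi$ and $\xi\wedge\xi_\theta=dx\wedge dy$, we get
\[
j(\epsilon)=\int_{r>-\epsilon}g(z,r+\epsilon)\sqrt{r+\epsilon}\;dx\,dy .
\]
Here $g$ is continuous, holomorphic in its second argument, and positive on
$Z\times\{0\}$. The contribution of $Z$ is again $\sqrt\epsilon$ times a
holomorphic function. Hence so is the contribution of $\{-\epsilon<r<0\}$. The
latter is $o(\sqrt\epsilon)$, and therefore $O(\epsilon^{3/2})$. Consequently
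\begin{equation}\label{area}
\operatorname{area}\{-\epsilon/2<r<0\}=O(\epsilon).
\end{equation}

On the other hand, the elements with small $v<0$ lie in $\cB$ and have
$\eta\neq0$. By Lemma~\ref{sect}(c), for almost every such $v$ the level set
$r=v$ contains a caustic. Its length is at least that of a shortest non-zero
vector of $\Gamma$. Also $\nabla r=0$ on $Z$. By the coarea formula, the area
in~(\ref{area}) divided by $\epsilon$ tends to infinity. This contradiction
proves~(\ref{sym}), and with it Theorem~\ref{main}. \hfill$\Box$

\section{Applications.}\label{s8}
\subsection{Cases I, II and III}
\begin{corollary}
Up to additive constants in $S$ and $\phi=\partial_\lambda S$, the periodic
solutions of the three constraints of~\cite{BKM} with $u>0$ non-constant are as
follows.
\begin{itemize}
\item[I.] There are none.
\item[II.] $S=cx+ig(y)$ and $4u=c^2-g'(y)^2$.
\item[III.] If $\nabla\phi$ has no zeros: $S=g(y)$, $\phi=cx$ and $4u=g'(y)^2$.
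\end{itemize}
Here $c\neq0$ is a real constant, and $g$ is real with periodic derivative.
\end{corollary}

\begin{proof}
Case I is always non-degenerate. Case II is of kind (B). Case III is
non-degenerate when $\nabla\phi\ne0$; the system of~\cite{BKM} needs this too,
since its coefficients are divided by $\phi_y$. By Theorem~\ref{main},
$u=u(y)$ and $W$ is harmonic. As $\nabla W$ is periodic, $W$ is linear.

In Case I this makes $u$ constant. In Cases II and III we have
$\nabla W\cdot\nabla\im S=0$ and $\nabla W\cdot\nabla S=0$ respectively. So
$\im S$, respectively $S$, depends only on the coordinate orthogonal to
$\nabla W$. The same is then true of $u$, so this coordinate is $y$.
Conversely, the listed functions satisfy the constraints.
\end{proof}

Thus the conclusion $u_x=0$ of Theorem~\ref{main} cannot be strengthened to
$u=\mathrm{const}$.

\subsection{Rational integrals}
\begin{corollary}
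Let the geodesic flow of a smooth metric $4u|dz|^2$ on $T$ have an integral
$P/Q$. Assume that $P$ and $Q$ are real forms of degree $d\ge1$ in the momenta,
with smooth coefficients and nowhere vanishing resultant. Regard $P/Q$ as a map
of the projective line of momenta.

(a) If $d\le2$, or if this map is unramified at the isotropic directions, then
the metric is of Liouville type: $u=u_1(x)+u_2(y)$ after a rotation of the
coordinates.

(b) If the real critical points of this map are simple for every $z$, then
$P/Q$ is functionally dependent on the energy and one polynomial integral.
\end{corollary}

\begin{proof}
We may assume $u$ non-constant. The integral is a rational function of degree
$d$ of $\mu^2=q/p$. It is unramified at $\mu^2=0$ exactly when $m=2$.

If $d\le2$ and $m\ne2$, then $d=2$ and its only critical points are
$\mu^2=0,\infty$. But $K\ne\{0\}$ forces a real critical point, as in Step 1.
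So $m=2$ in (a).

By Theorem~\ref{main}, after squaring a linear integral if necessary, there is
an integral $H=cp^2+\bar cq^2+h$, with $c\neq0$ constant and $h$ a real
function on $T$. The equation $XH=0$ gives $h_{\bar z}=-2cu_z$. Hence $cu_{zz}$
is real, which means $u_{xy}=0$ after a rotation.

Part (b) is Theorem~\ref{main} under assumption (ii).
\end{proof}

Two questions remain open. We do not know whether assumption (ii) can be
dropped when $m\ge3$; it was used only in the last subsection of
section~\ref{s7}. We have also not treated common zeros of $P$ and $Q$, or
degenerate solutions of the constraints outside Case II.

\end{document}
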